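\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\gcal}{\mathcal{G}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\IM}{\mathrm{IM}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Beyond Submodularity in Social Networks:\\
Where Influence Maximization Becomes Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the general threshold model of Kempe, Kleinberg and Tardos, a node of a
social network becomes active when a monotone function of its active neighbors
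reaches a random threshold. Mossel and Roch proved that if these local functions
are submodular then so is the expected number of active nodes, so that greedy
seeding achieves a constant-factor approximation. Later work found local functions,
arbitrarily close to submodular ones, for which the problem is hard to approximate
within a polynomial factor. This suggested that submodularity marks the limit of
tractability.

We show that it does not. On every directed network, greedy seeding achieves a
constant factor when each local function is either submodular or fractionally
subadditive of bounded degree. On acyclic networks it does so when each local
function is either submodular or strictly subadditive with a fixed margin.
Conversely, admitting any one function that is not subadditive, alongside the
submodular ones, makes the problem NP-hard to approximate within a polynomial
factor. For acyclic networks this classifies all local functions outside a set of
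measure zero: the transition occurs at subadditivity.
\end{abstract}

\section{Introduction}

\head{Complex Contagion.}
Some behaviors spread after one contact. Others require reinforcement, and are
adopted only after several acquaintances have adopted
them~\cite{Granovetter,CentolaMacy}. In a population that contains both kinds of
adopters, the third active neighbor of a person may well matter more than the second.
The algorithmic theory of viral marketing has had little to offer in such cases,
since its guarantees rest on diminishing returns.

\head{General Threshold Model.}
In the model of Kempe, Kleinberg and Tardos (KKT)~\cite{KKT03,KKT05}, every node
has a monotone activation function and a private random threshold. Starting from a
set of seeds, a node turns active, permanently, as soon as its function of the
active nodes reaches its threshold. Three properties of an activation function
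play a role here. Each implies the next.
\begin{itemize}
\item[-] \emph{Submodularity}: the effect of a neighbor can only decrease as
others become active.
\item[-] \emph{Fractional subadditivity}: the effect of a group can be shared among
its members so that no subgroup is credited with more than it achieves alone.
\item[-] \emph{Subadditivity}: two groups together achieve at most the sum of what
they achieve separately.
\end{itemize}
The last two properties allow reinforcement. Two neighbors that are each useless,
given the nodes already active, may be decisive together.

\head{The Influence Maximization Problem.}
The task is to choose $k$ seeds so as to maximize the expected number
$\sigma(S)$ of nodes that are eventually active. Mossel and Roch~\cite{MR} proved
the conjecture of KKT that submodularity of the activation functions passes to
$\sigma$. This gives a $(1-1/e-\eps)$-approximation. They also noted that
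submodularity is necessary for $\sigma$ to be submodular. That leaves open whether it
is necessary for the algorithmic conclusion.

\begin{question}\label{q}
Which activation functions admit a constant-factor approximation for influence
maximization?
\end{question}

The known evidence pointed to the answer ``only the submodular ones.'' Schoenebeck
and Tao~\cite{ST} and Li, Chen, Sun and Zhang~\cite{LCSZ} showed that arbitrarily
small violations of submodularity can be amplified by the network into polynomial
hardness. We show that for a large class of violations no such amplification is
possible, whatever the number of non-submodular nodes. For acyclic networks we answer
Question~\ref{q} outside a boundary set of functions.

\subsection{The Model}

We write $A+v$ for $A\cup\{v\}$, and $a(B)=\sum_{u\in B}a_u$ for a vector $a$.

\begin{definition}[Social Network]
An \emph{activation function} on a finite set $N$ is a monotone map
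$f:2^N\to[0,1]$ with $f(\emptyset)=0$. Its \emph{degree} is $|N|$. A
\emph{network} is a directed graph on a set $V$ of $n$ nodes, with an activation
function $f_v$ on the in-neighborhood $N(v)\subseteq V\sm\{v\}$ of each node $v$.
We write $f_v(A)$ for $f_v(A\cap N(v))$.
\end{definition}

\begin{definition}[Diffusion and Influence]
Let the thresholds $\theta_v$ be independent and uniform on $(0,1]$. The
\emph{cascade} $\cl(S)$ is the smallest set $A\supseteq S$ that contains every $v$
with $\theta_v\le f_v(A)$. It is obtained by activating eligible nodes one at a
time, in any order. For a monotone submodular $w:2^V\to\mathbb{R}_+$, the
\emph{influence} of $S$ is $\sigma_w(S)=\E[w(\cl(S))]$. We write $\sigma$ when $w$
is the cardinality.
\end{definition}

\begin{definition}[Subadditivity]
An activation function $f$ on $N$ is
\begin{itemize}
\item[-] \emph{submodular} if $f(A\cup B)+f(A\cap B)\le f(A)+f(B)$ for all $A,B$;
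\item[-] \emph{fractionally subadditive}~\cite{LLN,Feige09} if for every
$Y\subseteq N$ there is $a\in\mathbb{R}_+^Y$ with $a(Y)=f(Y)$ and $a(A)\le f(A)$
for all $A\subseteq Y$;
\item[-] \emph{subadditive} if $f(A\cup B)\le f(A)+f(B)$ for all disjoint $A,B$;
\item[-] \emph{$\delta$-strictly subadditive}, for $\delta\in(0,1]$, if
$f(A\cup B)\le f(A)+f(B)-\delta$ for all disjoint nonempty $A,B$. It is
\emph{strictly subadditive} if this holds for some $\delta$.
\end{itemize}
\end{definition}

We need a quantitative form of fractional subadditivity. It says that an active set
$Z$ can spoil the marginal effects of the other neighbors only in proportion to the
excess of $f(Z)$ over its share $a(Z)$.

\begin{definition}[Support]\label{def:support}
Let $K\ge1$. An activation function $f$ on $N$ is \emph{$K$-supported} if for every
$Y\subseteq N$ there is $a\in\mathbb{R}_+^Y$ with $a(Y)=f(Y)$ and the following
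property. For every $Z\subseteq Y$ there are numbers $0\le b_u\le a_u$,
$u\in Y\sm Z$, such that
\begin{align}
b(B)&\le f(Z\cup B)-f(Z)\qquad\text{for all }B\subseteq Y\sm Z,\label{eq:sup1}\\
a(Y\sm Z)-b(Y\sm Z)&\le K\,\big(f(Z)-a(Z)\big).\label{eq:sup2}
\end{align}
\end{definition}

Lemma~\ref{lem:support} shows that submodular functions are $1$-supported, and that
fractionally subadditive functions of degree $d\ge2$ are $(d-1)$-supported. By
\eqref{eq:sup2} we always have $f(Z)\ge a(Z)$, so a $K$-supported function is also
$K'$-supported for $K'\ge K$.

\begin{definition}[The Problem $\IM(\gcal)$]
Let $\gcal$ be a finite set of activation functions with rational values. An
instance of $\IM(\gcal)$ is an integer $k$ and a network in which every $f_v$ is
either submodular or a copy of a member of $\gcal$. The $f_v$ can be evaluated in
polynomial time. The goal is to maximize $\sigma(S)$ subject to $|S|\le k$.
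\end{definition}

\subsection{Previous Results}

\head{Submodular Models.}
The problem $\IM(\emptyset)$ has a $(1-1/e-\eps)$-approximation~\cite{KKT05,MR},
and the constant $1-1/e$ is optimal unless P${}={}$NP~\cite{KKT03,Feige98}. The
local-to-global theorem of~\cite{MR} has been extended to higher-order alternating
differences~\cite{CLSSZ,Chen26}. From order two on, these conditions imply
submodularity.

\head{Unrestricted Models.}
With arbitrary activation functions, approximation within $n^{1-\eps}$ is
NP-hard~\cite{KKT03}. This persists on hierarchical blockmodel networks~\cite{ST}.

\head{Almost Submodular Models.}
The closest work is~\cite{ST,LCSZ}. Schoenebeck and Tao fix any $F$ with
$F(2)>2F(1)$ whose later increments are nonincreasing. They prove $n^\tau$-hardness,
for some $\tau>0$, when all nodes use $f(A)=F(|A|)$, even on undirected graphs. They
interpret this as a sharp threshold at submodularity. Li, Chen, Sun and Zhang prove
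polynomial hardness for functions within a factor $1-\eps$ of submodular ones. They
also give a $(1-\eps)^\ell(1-1/e)$-approximation when $\ell$ nodes are of this kind,
a guarantee that decays exponentially in $\ell$. The hard functions in both papers
violate subadditivity as well as submodularity.

\head{Weak Submodularity.}
The greedy algorithm performs well on functions whose submodularity ratio is bounded
away from zero~\cite{DK}. This does not apply here. If $f_v$ takes the values
$\frac34,\frac34,1$ on sets of size $1,2,3$, and $w$ is the indicator that $v$ is
active, then the submodularity ratio of $\sigma_w$ is zero.

\subsection{Main Result}

\begin{theorem}[Main Result]\label{thm:main}
Let $\gcal$ be a finite set of activation functions.
\begin{enumerate}
\item[(i)] If every member of $\gcal$ is fractionally subadditive, then the greedy
algorithm approximates $\IM(\gcal)$ within a constant factor on all networks.
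\item[(ii)] If every member of $\gcal$ is strictly subadditive, then the greedy
algorithm approximates $\IM(\gcal)$ within a constant factor on acyclic networks.
\item[(iii)] If some member of $\gcal$ is not subadditive, then there is $\tau>0$ such
that $\IM(\gcal)$ is NP-hard to approximate within a factor $n^{\tau}$, even on
acyclic networks.
\end{enumerate}
\end{theorem}

In each degree, the functions covered by neither (ii) nor (iii) lie in finitely many
hyperplanes. The constants in (i) and (ii) depend only on $\gcal$. They come from the
following local-to-global inequalities, in which degrees may be unbounded.

\begin{theorem}[Global Inequalities]\label{thm:ineq}
Let $S,O\subseteq V$, and let $w$ be monotone and submodular.
\begin{enumerate}
\item[(a)] If every $f_v$ is $K$-supported, then
\[
\sigma_w(S\cup O)\le K\sigma_w(S)+\sum_{o\in O}\big[\sigma_w(S+o)-\sigma_w(S)\big].
\]
\item[(b)] If the network is acyclic and every $f_v$ is submodular or
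$\delta$-strictly subadditive, then
\[
(1-e^{-\delta/2})\,\sigma_w(O)\le
\sigma_w(S)+\sum_{o\in O}\big[\sigma_w(S+o)-\sigma_w(S)\big].
\]
\end{enumerate}
\end{theorem}

For $K=1$ and $|O|=2$, part (a) states that $\sigma_w$ is submodular. It therefore
contains the theorem of~\cite{MR}.

\begin{corollary}\label{cor:greedy}
The greedy algorithm, with $\sigma$ estimated by simulation, runs in time
$\mathrm{poly}(n,1/\eps)$ and with high probability achieves the ratio
\[
\frac{1-e^{-K}}{K}-\eps\ \text{ in case (a)},\qquad
(1-1/e)(1-e^{-\delta/2})-\eps\ \text{ in case (b)}.
\]
\end{corollary}

For an example, suppose that a person is a simple adopter with probability $\alpha$,
and otherwise needs $r\ge3$ active neighbors. The activation function equals $\alpha$
on nonempty sets of size less than $r$, and $1$ on larger sets. In degree at least
$r$ it is not submodular for any $\alpha<1$.

\begin{corollary}\label{cor:mix}
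Consider networks in which every node follows this rule or a submodular one. If
$\alpha\ge1-1/r$, influence maximization has a constant-factor approximation on all
networks. On acyclic networks it has one if $\alpha>1/2$, and it is NP-hard to
approximate within a polynomial factor if $\alpha<1/2$.
\end{corollary}

\head{Our proof.}
Mossel and Roch use a coupling in which one cascade lies inside the union of two
others. That coupling needs local submodularity at every step. We condition instead
on the large cascade, and ask how likely the small cascades are to follow it.
\begin{itemize}
\item For (a), we work backwards from a target node and delete the nodes visited on
the way. The deletions handle cycles, in the spirit of Weitz's self-avoiding-walk
recursion~\cite{Weitz}. The backward step generalizes the live-edge description of
the linear threshold model~\cite{KKT03}.
\item For (b), we show that cooperation between different seeds at strictly
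subadditive nodes is worth only a constant factor. We adapt the
differential-inequality argument of Duminil-Copin and Tassion for sharpness in
percolation~\cite{DT}. Subadditivity replaces their assumption that the parameter is
at least critical.
\end{itemize}
The hardness proof follows the amplification scheme of~\cite{ST,LCSZ}. It covers every
non-subadditive function but, unlike~\cite{ST}, uses auxiliary submodular nodes.

Section~\ref{sec:support} gives examples of supported functions.
Section~\ref{sec:cavity} proves Theorem~\ref{thm:ineq}(a), and
Sections~\ref{sec:solo} and~\ref{sec:coupling} prove Theorem~\ref{thm:ineq}(b).
Section~\ref{sec:hard} proves hardness. The cases that remain open are listed in
Section~\ref{sec:remarks}.

\section{Proof}

We first explain why the inequalities suffice. The argument is that of Nemhauser,
Wolsey and Fisher~\cite{NWF}.

\begin{lemma}\label{lem:greedy}
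Let $c>0$ and $K\ge1$. Suppose that $\sigma$ is monotone, nonnegative, and satisfies
\[
c\,\sigma(O)\le K\sigma(S)+\sum_{o\in O}[\sigma(S+o)-\sigma(S)]
\qquad\text{for all }S,O.
\]
Build $S_0=\emptyset,S_1,\dots,S_k$ by adding at each step a node whose marginal gain
is within $\eta$ of the largest. Then
$\sigma(S_k)\ge c\,\frac{1-e^{-K}}{K}\,\OPT-k\eta$, where
$\OPT=\max_{|O|\le k}\sigma(O)$.
\end{lemma}

\begin{proof}
Write $x^+=\max(x,0)$ and $D_i=(c\,\OPT-K\sigma(S_i))^+$. By hypothesis, some node has
marginal gain at least $D_i/k$ with respect to $S_i$. Hence
$D_{i+1}\le(1-K/k)^+D_i+K\eta$, and so $D_k\le e^{-K}c\,\OPT+kK\eta$.
\end{proof}

Since $\sigma\le n$ and $\OPT\ge1$, polynomially many simulations achieve
$\eta=\eps/k$ with high probability. So Theorem~\ref{thm:ineq} implies
Corollary~\ref{cor:greedy}. With Lemma~\ref{lem:support} below, this gives
Theorem~\ref{thm:main}(i) and (ii).

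Next we reduce to a single target. If $w$ is constant, Theorem~\ref{thm:ineq} is
trivial. Otherwise add a sink $z$ with in-neighborhood $V$ and the submodular
activation function $f_z=(w-w(\emptyset))/(w(V)-w(\emptyset))$. Put
$p(A)=\Pb(z\in\cl(A))$. Then
\[
\sigma_w(A)=w(\emptyset)+\big(w(V)-w(\emptyset)\big)\,p(A),
\]
so it is enough to prove both inequalities with $p$ in place of $\sigma_w$. From now
on $V$ includes $z$, and $S$ and $O$ are fixed.

\subsection{Supported functions}\label{sec:support}

Let $f$ be submodular and let $Y=\{u_1,\dots,u_m\}$ be listed in a fixed order. For
any set $Z$ define
\[
\Delta^Z_{u_i}=f(Z\cup\{u_1,\dots,u_i\})-f(Z\cup\{u_1,\dots,u_{i-1}\}).
\]
Diminishing returns and telescoping give, for $u\in Y$ and $B\subseteq Y$,
\begin{equation}\label{eq:chain}
0\le\Delta^Z_u\le\Delta^\emptyset_u,\qquad
\Delta^Z(B)\le f(Z\cup B)-f(Z),\qquad
\Delta^Z(Y)=f(Z\cup Y)-f(Z).
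\end{equation}

\begin{lemma}[Examples]\label{lem:support}
Let $f$ be an activation function.
\begin{enumerate}
\item If $f$ is submodular, it is $1$-supported.
\item If $f$ is fractionally subadditive of degree $d\ge2$, it is $(d-1)$-supported.
\item If $f(A)=F(|A|)$, where $F(j)/j$ is nonincreasing for $j\ge1$ and $F$ is
constant on $\{r,r+1,\dots\}$, $r\ge1$, then $f$ is $r$-supported.
\item Let $f(A)=\phi(\beta(A))$, where $\beta_u\ge0$, $\beta(N)\le1$, and
$\phi(x)=x\psi(x)$ is nondecreasing on $[0,1]$. If $\psi$ is differentiable and
$\gamma\le-\psi'\le K\gamma$ for some $\gamma\ge0$ and $K\ge1$, then $f$ is
$K$-supported.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Take $a=\Delta^\emptyset$ and $b=\Delta^Z$, which vanishes on $Z$. By
\eqref{eq:chain}, condition \eqref{eq:sup1} holds, and
$a(Y\sm Z)-b(Y\sm Z)=f(Z)-a(Z)$.

2. Take $a$ from the definition of fractional subadditivity. Put
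$\xi=f(Z)-a(Z)\ge0$ and $b_u=(a_u-\xi)^+$. If $b(B)>0$, then
\[
b(B)\le a(B)-\xi=a(Z\cup B)-f(Z)\le f(Z\cup B)-f(Z),
\]
which gives \eqref{eq:sup1}. The left side of \eqref{eq:sup2} is
$\sum_{u\in Y\sm Z}\min(a_u,\xi)$. It vanishes if $Z=\emptyset$, and otherwise it is at
most $(d-1)\xi$.

3. For $Y\neq\emptyset$ let $m=\min(|Y|,r)$. Put $a_u=F(m)/m$ on $m$ elements of $Y$,
and $a_u=0$ on the others. Then $a(Y)=f(Y)$ and $a(A)\le f(A)$ for $A\subseteq Y$.
Choose $b$ as in part 2. The sum $\sum\min(a_u,\xi)$ now has at most $r$ nonzero terms.

4. Let $y=\beta(Y)$ and $y_0=\beta(Z)$. Put $a_u=\beta_u\psi(y)$ and
$b_u=\beta_u(\psi(y)-K\gamma y_0)^+$. For $y_0\le x\le y$,
\[
\phi(x)-\phi(y_0)=(x-y_0)\psi(x)-y_0\big(\psi(y_0)-\psi(x)\big)
\ge(x-y_0)\big(\psi(y)-K\gamma y_0\big).
\]
The left side is also nonnegative, so \eqref{eq:sup1} holds. The left side of
\eqref{eq:sup2} is at most
$K\gamma y_0(y-y_0)\le Ky_0(\psi(y_0)-\psi(y))=K(f(Z)-a(Z))$.
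\end{proof}

The rule in Corollary~\ref{cor:mix} satisfies part 3 when $\alpha\ge1-1/r$. It is
$(2\alpha-1)$-strictly subadditive when $\alpha>1/2$, and in degree $r$ it is not
subadditive when $\alpha<1/2$. So Corollary~\ref{cor:mix} follows from
Corollary~\ref{cor:greedy} and Theorem~\ref{thm:main}(iii).

\subsection{Backward recursion}\label{sec:cavity}

In this section every $f_v$ is $K$-supported, and the network may have cycles. For
$X\subseteq V$, let $\cl^X(A)$ be the cascade of $A\sm X$ in the network with the
nodes of $X$ deleted. All cascades use the same thresholds.

Let $v\notin X\cup A$. We may postpone the activation of $v$ until no other node is
eligible. This shows that
\begin{equation}\label{eq:cavity}
\cl^X(A)=
\begin{cases}
\cl^{X+v}(A), & \text{if }\theta_v>f_v(\cl^{X+v}(A)),\\
\cl^{X}(A+v), & \text{if }\theta_v\le f_v(\cl^{X+v}(A)).
\end{cases}
\end{equation}
Neither of the two sets on the right depends on $\theta_v$. Define
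\[
Z^X=\cl^X(S),\qquad W_o^X=\cl^X(S+o),\qquad Y^X=\cl^X(S\cup O),
\]
so that $Z^X\subseteq W_o^X\subseteq Y^X$ for $o\in O$. Let $\hcal_X$ be the finite
$\sigma$-field generated by all the sets $Y^{X_0}$ with $X_0\subseteq X$. For
$v\notin X$ define the potential
\[
\Psi_X(v)=
\begin{cases}
K, & \text{if }v\in Z^X,\\
\min\Big\{1,\ \sum_{o\in O}\Pb\big(v\in W_o^X\mid\hcal_X,Z^X\big)\Big\},
& \text{if }v\notin Z^X.
\end{cases}
\]

\begin{lemma}[Backward Recursion]\label{lem:cavity}
For all $X\subseteq V$ and $v\notin X$, we have $\E[\Psi_X(v)\mid\hcal_X]\ge1$ on the
event $\{v\in Y^X\}$.
\end{lemma}

\begin{proof}
We use downward induction on $|X|$. For $X=V$ there is nothing to prove. If
$v\in S\cup O$, then $\Psi_X(v)\ge1$ always. So assume $v\notin S\cup O$, and write
$X'=X+v$ and $f=f_v$.

Let $\Psi'$ be defined like $\Psi_X(v)$, but with $\hcal_{X'}$ in place of $\hcal_X$.
Since $\hcal_X\subseteq\hcal_{X'}$ and $\min\{1,\cdot\}$ is concave, Jensen's
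inequality gives $\E[\Psi'\mid\hcal_X,Z^X]\le\Psi_X(v)$. It therefore suffices to show
that $\E[\Psi'\mid\hcal_{X'}]\ge1$ on $\{v\in Y^X\}$.

Let $\theta'=(\theta_u)_{u\ne v}$. By \eqref{eq:cavity}, the event $\{v\in Y^X\}$
equals $\{\theta_v\le f(Y^{X'})\}$. On this event, each $Y^{X_0}$ with
$X_0\subseteq X'$ agrees with a function of $\theta'$. This is clear if $v\in X_0$. If
$v\notin X_0$, then $X_0\subseteq X$, so $v\in Y^{X_0}$ and
$Y^{X_0}=\cl^{X_0}((S\cup O)+v)$.

Now let $\Gamma\subseteq\{v\in Y^X\}$ be an atom, of positive probability, of the
$\sigma$-field generated by $\hcal_{X'}$ and $Z^{X'}$. On $\Gamma$ the quantities
\[
Y=Y^{X'}\cap N(v),\qquad Z=Z^{X'}\cap N(v),\qquad y=f(Y)>0
\]
are constant. By the previous paragraph, $\Gamma$ is the intersection of
$\{\theta_v\le y\}$ with an event determined by $\theta'$. Given $\Gamma$, the threshold
$\theta_v$ is therefore uniform on $(0,y]$ and independent of $\theta'$.

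By \eqref{eq:cavity}, $v\in Z^X$ if and only if $\theta_v\le f(Z)$, and $v\in W_o^X$
if and only if $\theta_v\le f(W_o^{X'})$. When $v\notin Z^X$ we have $Z^X=Z^{X'}$. So if
$f(Z)<y$, the event $\Gamma\cap\{v\notin Z^X\}$ is an atom for $\hcal_{X'}$ and $Z^X$,
and
\[
\Pb\big(v\in W_o^X\mid\Gamma,\ v\notin Z^X\big)
=\frac{\E[f(W_o^{X'})-f(Z)\mid\Gamma]}{y-f(Z)}.
\]
It follows, also when $f(Z)=y$, that
\begin{equation}\label{eq:step}
y\,\E[\Psi'\mid\Gamma]=Kf(Z)+
\min\Big\{y-f(Z),\ \sum_{o\in O}\E[f(W_o^{X'})-f(Z)\mid\Gamma]\Big\}.
\end{equation}

Take $a$ and $b$ from Definition~\ref{def:support}, with $a$ depending only on $Y$. For
$u\in Y\sm Z$ put $\pi_u=\sum_{o}\Pb(u\in W_o^{X'}\mid\Gamma)$. On $\Gamma$ we have
$\Psi_{X'}(u)=\min(1,\pi_u)$ for $u\in Y\sm Z$, and $\Psi_{X'}(u)=K$ for $u\in Z$. By
\eqref{eq:sup1}, the first entry of the minimum in \eqref{eq:step} is at least
$\sum_{u\in Y\sm Z}b_u$, and the second is at least $\sum_{u\in Y\sm Z}b_u\pi_u$. Hence
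\begin{align*}
y\,\E[\Psi'\mid\Gamma]
&\ge Kf(Z)+\sum_{u\in Y\sm Z}b_u\min(1,\pi_u)\\
&\ge Ka(Z)+\sum_{u\in Y\sm Z}a_u\min(1,\pi_u)
=\sum_{u\in Y}a_u\Psi_{X'}(u),
\end{align*}
where the second inequality uses \eqref{eq:sup2} and $b\le a$.

Finally, $Y$, $y$ and $a$ are $\hcal_{X'}$-measurable. Averaging over $Z^{X'}$ and
applying the induction hypothesis to each $u\in Y\subseteq Y^{X'}$, we obtain
\[
\E[\Psi'\mid\hcal_{X'}]\ge\sum_{u\in Y}\frac{a_u}{y}\,
\E[\Psi_{X'}(u)\mid\hcal_{X'}]\ge\frac{a(Y)}{y}=1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}(a)]
Apply Lemma~\ref{lem:cavity} with $X=\emptyset$ and $v=z$. Since $\Psi_\emptyset(z)\ge0$,
\[
p(S\cup O)\le\E[\Psi_\emptyset(z)]
\le K\,\Pb(z\in Z^\emptyset)+\sum_{o\in O}\Pb(z\in W_o^\emptyset\sm Z^\emptyset).
\]
The term indexed by $o$ equals $p(S+o)-p(S)$.
\end{proof}

\subsection{Solo cascades}\label{sec:solo}

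In this section and the next, the network is acyclic and we fix a topological order.
Call a node \emph{submodular} if its activation function is submodular, and
\emph{strict} otherwise. Strict nodes have $\delta$-strictly subadditive functions.
Let $Y=\cl(O)$ and $Y_v=Y\cap N(v)$.

For a submodular node $v\notin O$, list $Y_v$ as $u_1,\dots,u_m$. Divide
$(0,f_v(Y)]$ into the intervals
\[
J_{u_i}=\big(f_v(\{u_1,\dots,u_{i-1}\}),\ f_v(\{u_1,\dots,u_i\})\big].
\]
If $\theta_v\in J_u$, we call $u$ the \emph{parent} of $v$. Every submodular node of
$Y\sm O$ has exactly one parent.

\begin{definition}[Solo Cascade]\label{def:solo}
For $o\in O$, let $C_o$ be the smallest subset of $Y$ that contains $o$ and is closed
under the following rules for nodes $v\in Y\sm O$. A submodular node joins if its
parent has joined. A strict node joins if $\theta_v\le f_v(C_o)$.
\end{definition}

The union of the $C_o$ misses every activation of a strict node that requires two
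different seeds, and possibly much of what lies downstream of such nodes. The next lemma
shows that a constant fraction survives, however deep the network is.

\begin{lemma}[Solo Cascades]\label{lem:solo}
$\Pb\big(z\in\bigcup_{o\in O}C_o\big)\ge(1-e^{-\delta/2})\,p(O)$.
\end{lemma}

\begin{proof}
Throughout the proof we condition on $Y$, with $z\in Y$, and on all the parents. Since
the network is acyclic, this restricts each threshold separately to an interval. The
thresholds of the strict nodes $v\in Y\sm O$ are thus independent, with $\theta_v$
uniform on $(0,f_v(Y)]$.

\smallskip\noindent\emph{Weakening.}
For such a node $v$, for $t\in[0,1]$ and for $A\subseteq Y_v$, put
\[
h_v^t(A)=
\begin{cases}
f_v(A), & \text{if }A=\emptyset\text{ or }A=Y_v,\\
f_v(A)-(1-t)\delta/2, & \text{otherwise.}
\end{cases}
\]
If $\emptyset\neq A\subsetneq Y_v$, then
$f_v(A)\ge f_v(Y_v)-f_v(Y_v\sm A)+\delta\ge\delta$. So $h_v^t$ is positive on nonempty
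sets, and it is nondecreasing in $A$ and in $t$. Moreover, every partition of $Y_v$ into
nonempty sets $A_1,\dots,A_m$ satisfies
\begin{equation}\label{eq:partition}
\sum_{j=1}^m h_v^t(A_j)\ge f_v(Y).
\end{equation}
This is trivial for $m=1$. For $m\ge2$, strict subadditivity gives
$\sum_jf_v(A_j)\ge f_v(Y)+(m-1)\delta$, and $(m-1)\delta\ge m\delta/2$.

Define $C_o^t$ as in Definition~\ref{def:solo}, with $h_v^t(\,\cdot\cap N(v))$ in place
of $f_v$. We refer to the resulting rules as the \emph{$t$-rules}. The sets $C_o^t$
increase with $t$, and $C_o^1=C_o$. Let $U^t=\bigcup_oC_o^t$ and $q(t)=\Pb(z\notin U^t)$.
We claim that, for $0\le t<t+\eps\le1$,
\begin{equation}\label{eq:diff}
q(t+\eps)\le\big(1-\eps\delta/2+|V|^2\eps^2\big)\,q(t).
\end{equation}
Iterating \eqref{eq:diff} with $\eps=1/m$ and letting $m\to\infty$ gives
$q(1)\le e^{-\delta/2}$, which proves the lemma.

\smallskip\noindent\emph{The boundary.}
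To prove \eqref{eq:diff}, condition further on all the sets $C_o^t$, and suppose that
$z\notin U^t$. Let $\partial$ be the set of strict nodes of $Y\sm U^t$ that have an
in-neighbor in $U^t$, and let $R=Y\sm(U^t\cup\partial)$. The new conditioning again
restricts each threshold separately, so the thresholds remain independent. It says
nothing about the thresholds in $R$. For $x\in\partial$, the threshold $\theta_x$ is now
uniform on $(m_x,f_x(Y)]$, where
\[
m_x=\max_{o\in O}h_x^t\big(C_o^t\cap N(x)\big).
\]
The maximum is attained at a nonempty set, because $x$ has an in-neighbor in $U^t$.
That set is not $Y_x$, because $x\notin U^t$. Its value under $h_x^{t+\eps}$ is
therefore $m_x+\eps\delta/2$. The event
\[
E_x=\big\{\theta_x\le m_x+(\eps\delta/2)(f_x(Y)-m_x)\big\}
\]
has probability $\eps\delta/2$. Since $f_x(Y)-m_x\le1$, it implies that
$x\in C_o^{t+\eps}$ for some $o$.

For $x\in\partial$, let $D_x$ be the smallest subset of $R+x$ that contains $x$ and is
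closed under the $t$-rules at the nodes of $R$. The sets $D_x$ depend only on
thresholds in $R$, so they are independent of the events $E_x$. If
$x\in C_o^{t+\eps}$, then $D_x\subseteq C_o^{t+\eps}$ by monotonicity of the rules.
Thus $z\in U^{t+\eps}$ whenever $E_x$ holds and $z\in D_x$ for some $x$.

\smallskip\noindent\emph{The boundary reaches the target.}
Let $M=|\{x\in\partial:z\in D_x\}|$. We show that $\E[M]\ge1$. No node of $R$ lies in
$O$. A submodular node of $R$ has its parent in $R\cup\partial$, and a strict node
$v\in R$ has $\emptyset\ne Y_v\subseteq R\cup\partial$. We can therefore give each node
$v\in R\cup\partial$ a random label $\ell(v)\in\partial$, in topological order and with
fresh randomness, as follows.
\begin{itemize}
\item[-] A node $x\in\partial$ receives the label $x$.
\item[-] A submodular node of $R$ receives the label of its parent.
\item[-] For a strict node $v\in R$, let $A_x=\{u\in Y_v:\ell(u)=x\}$. The node receives
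the label $x$ with probability proportional to $h_v^t(A_x)$.
\end{itemize}
By \eqref{eq:partition}, the probability in the last case is at most
$h_v^t(A_x)/f_v(Y)$. This is the probability that $v$ joins $D_x$ when
$D_x\cap N(v)=A_x$, and it is nondecreasing in $A_x$. So for each fixed $x$, going
through the nodes in topological order, we can couple the labels with $D_x$ so that
$\ell^{-1}(x)\subseteq D_x$. Since $z\in R\cup\partial$,
\[
\E[M]=\sum_{x\in\partial}\Pb(z\in D_x)\ge\sum_{x\in\partial}\Pb(\ell(z)=x)=1.
\]

As $M\le|V|$, the conditional probability that $z\in U^{t+\eps}$ is at least
\[
\E\big[1-(1-\eps\delta/2)^M\big]\ge\E\big[M\eps\delta/2-M^2\eps^2\big]
\ge\eps\delta/2-|V|^2\eps^2.
\]
This proves \eqref{eq:diff}.
\end{proof}

\subsection{Coupling}\label{sec:coupling}

It remains to compare the solo cascades with the marginal gains over $S$.

\begin{lemma}[Coupling]\label{lem:coupling}
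There are random sets $Z$ and $W_o$, $o\in O$, defined from the same thresholds as the
$C_o$, such that $Z$ has the law of $\cl(S)$, each $W_o$ has the law of $\cl(S+o)$, and
$Z\cup C_o\subseteq W_o$.
\end{lemma}

\begin{proof}
We build the sets in topological order, maintaining the inclusions. At a node $v$, we
use the thresholds of earlier nodes to choose finite unions of intervals
$I\subseteq I_o\subseteq(0,1]$, of lengths $f_v(Z)$ and $f_v(W_o)$. We put $v$ in $Z$
if $v\in S$ or $\theta_v\in I$. We put $v$ in $W_o$ if $v\in S+o$ or $\theta_v\in I_o$.
Any such choice gives the right laws and preserves $Z\subseteq W_o$.

If $v$ is strict or $v\in O$, take $I=(0,f_v(Z)]$ and $I_o=(0,f_v(W_o)]$. This
preserves $C_o\subseteq W_o$, by monotonicity of $f_v$ and because the only node of $O$
in $C_o$ is $o$.

Let $v\notin O$ be submodular. We apply \eqref{eq:chain} to $f_v$ and $Y_v$. The interval
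$J_u$ has length $\Delta_u^\emptyset$, and
\[
\sum_{u\in Y_v}\big(\Delta_u^\emptyset-\Delta_u^Z\big)
=f_v(Y)-f_v(Z\cup Y)+f_v(Z)\le f_v(Z).
\]
We can therefore choose $I$, of length $f_v(Z)$, so that $J_u\sm I$ has length at most
$\Delta_u^Z$ for every $u\in Y_v$. For each $o$, the set
$I\cup\bigcup_{u\in C_o\cap N(v)}J_u$ then has length at most
\[
f_v(Z)+\Delta^Z(C_o\cap N(v))\le f_v(Z\cup C_o)\le f_v(W_o).
\]
Enlarge this set to a set $I_o$ of length $f_v(W_o)$. If the parent of $v$ is in $C_o$,
then $\theta_v\in I_o$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}(b)]
By Lemmas~\ref{lem:solo} and~\ref{lem:coupling},
\begin{align*}
(1-e^{-\delta/2})\,p(O)\le\Pb\Big(z\in\bigcup_{o\in O}W_o\Big)
&\le\Pb(z\in Z)+\sum_{o\in O}\Pb(z\in W_o\sm Z)\\
&=p(S)+\sum_{o\in O}\big[p(S+o)-p(S)\big].\qedhere
\end{align*}
\end{proof}

\subsection{Amplification}\label{sec:hard}

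We use the following consequence of Feige's theorem on maximum
coverage~\cite{Feige98}. Given a family of subsets of a finite universe and an integer
$k$, it is NP-hard to distinguish the case where some $k$ sets cover the universe from
the case where any $k$ sets cover at most $2/3$ of it. We may assume that every element
lies in some set.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Choose $g\in\gcal$ and disjoint sets $A,B$ such that
\[
\mu=g(A)+g(B),\qquad\nu=g(A\cup B)-\mu>0.
\]
Every node that does not use $g$ will have a submodular activation function of the form
$T\mapsto\min\{1,\beta|T|\}$. A \emph{copy} of a node $x$ is a node whose only
in-neighbor is $x$, with $\beta=1$.

\smallskip\noindent\emph{The amplifier.}
Let $x,x'$ be independently active with probability $s$. Feed copies of $x$ to the
arguments $A$ of a $g$-node, and copies of $x'$ to its arguments $B$. Feed nodes without
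in-neighbors to its other arguments. The $g$-node is then active with probability
$G(s)=\mu s+\nu s^2$. Choose a rational $\lambda>0$ such that
\[
\rho:=\lambda\big(\mu+\tfrac23\nu\big)<1<\lambda\big(\mu+\tfrac9{10}\nu\big).
\]
An \emph{amplifier} consists of $L$ such $g$-nodes, on $2L$ distinct inputs, all feeding
one output node with $\beta=\lambda/L$. If the inputs are independently active with
probability $s$, the output is active with probability
\[
\varphi(s)=\E\big[\min\{1,\lambda\,\mathrm{Bin}(L,G(s))/L\}\big].
\]
The function $\varphi$ is nondecreasing, and $\varphi(s)\le\lambda G(s)\le\rho s$ for
$s\le2/3$. Also $\lambda G(0.9)>0.9$. By the law of large numbers, we can fix a constant
$L$ with $\varphi(0.9)\ge0.9$.

\smallskip\noindent\emph{The network.}
The \emph{base} has one node for each set and one for each element, $m$ nodes in all.
The in-neighbors of an element are the sets that contain it, with $\beta=1$. A
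\emph{leaf} has all the elements as in-neighbors, and its activation function is the
fraction of them that are active. A \emph{tree} is a complete $2L$-ary tree of
amplifiers, of height $h=\lceil\log_2m\rceil$, built on its own leaves. Let $H$ be the
number of nodes in a tree, and put
\[
Q=\lceil\rho^{-h}\rceil,\qquad P=(H+m)Q.
\]
The network consists of the base and $kQ$ disjoint trees, with $P$ copies attached to
the root of each tree. It is acyclic. Since $k\le m$, its size $n$ is polynomial in $m$.

\smallskip\noindent\emph{The gap.}
If $k$ sets cover the universe, seed them. Each root is then active with probability at
least $0.9$, so $\sigma\ge0.9\,kQP$.

In the other case, consider any $k$ seeds. At most $2/3$ of the elements are active,
since seeding an element activates no more elements than seeding a set that contains
it. At most $k$ trees contain a seed. The root of any other tree is active with
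probability at most $\rho^h\le2/Q$. We count the base and the trees in full, then the
copies of roots of seeded trees, then the other copies, and finally any seeds among the
copies. This gives
\[
\sigma\le(m+kQH)+kP+kQP\cdot\frac2Q+k\le5kP.
\]
The ratio between the two cases is at least $Q/6$, and $Q\ge m^{\log_2(1/\rho)}$. For
large $m$ this ratio exceeds $n^\tau$, where $\tau>0$ depends only on $g$.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

\head{Necessity of the factor $K$.}
For fractionally subadditive functions of degree $d\ge2$, Theorem~\ref{thm:ineq}(a)
holds with $K=d-1$, and no smaller constant works. Let a node $v$ have in-neighborhood
$O+s$, where $|O|=d-1$ and $s\notin O$, and let there be no other edges. Take
\[
f_v(A)=\frac{\max\{|A\cap\{s\}|,\ |A\cap O|\}}{d-1},
\]
and let $w$ be the indicator that $v$ is active. For $S=\{s\}$ we have
$\sigma_w(S)=1/(d-1)$ and $\sigma_w(S\cup O)=1$, while all the marginal gains vanish.

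\head{Non-concave threshold distributions.}
Consider the linear threshold model with edge weights summing to at most $1$ at each
node, and with thresholds drawn from a distribution function $\phi$ on $[0,1]$. The
theorem of~\cite{MR} applies when $\phi$ is concave. By Lemma~\ref{lem:support}, the
greedy algorithm achieves a constant factor, for all networks and all such weights,
whenever $\phi(x)/x$ has a continuous and strictly negative derivative on $[0,1]$. An
example is $\phi(x)=(12x-12x^2+5x^3)/5$, which is strictly convex on $(0.8,1]$ and has
$K=6$.

\head{Non-progressive diffusion.}
If thresholds are redrawn at every step of a finite horizon, the process on an arbitrary
graph is a progressive process on a layered acyclic network~\cite{KKT03}. The seeds
are then pairs of a node and a time. In that model Theorem~\ref{thm:ineq}(b) needs no
assumption on the graph.

\head{Open cases.}
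Theorem~\ref{thm:main} is not a complete classification. On networks with cycles, we do
not know the approximability of subadditive functions that are not fractionally
subadditive. The proof of Lemma~\ref{lem:solo} breaks down there, because conditioning on
the cascade no longer leaves the thresholds independent. On acyclic networks, the
unresolved functions are those that are subadditive, but neither strictly nor
fractionally so. The point $\alpha=1/2$ in Corollary~\ref{cor:mix} is an example. We
have also not treated families that mix the hypotheses of parts (i) and (ii).

\end{document}
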